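\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{Definition}{Definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\sub}{\sigma_{\mathrm{sub}}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\step}[1]{\medskip\noindent{\it Step #1.}}

\begin{document}

\title[Real principal type operators with unknown boundary values]{Cauchy data and scattering for real principal type operators with unknown boundary values}
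\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oksanen, Salo, Stefanov and Uhlmann proved that two real principal type operators with the same Cauchy data set have the same scattering relation if they agree to infinite order on the boundary. We show that this assumption cannot simply be deleted, and we identify the obstructions. Unless the null bicharacteristics return or refocus on an open set, the Cauchy data determine the principal symbol on the boundary up to a factor. They then determine the scattering relation, apart from bicharacteristics running along the characteristic part of the boundary. We also recover ray transforms of lower order terms without agreement on the boundary, and we compare the subprincipal symbols of operators with different principal symbols, up to a Maslov factor.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

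\section{Introduction and main results}

\subsection{Motivation}

Suppose that one can observe the boundary values of all solutions of $Pu=0$ on a compact manifold. Oksanen, Salo, Stefanov and Uhlmann \cite[Theorem 1.1]{OSSU} showed that for $P$ of real principal type these observations determine
\begin{itemize}
\item the scattering relation, provided that the Taylor series of all coefficients of $P$ at the boundary is known; and
\item the integrals of the subprincipal symbol over null bicharacteristics modulo $2\pi$, provided that the principal symbol is also known everywhere.
\end{itemize}
Neither piece of prior information is contained in the data, since pulling $P$ back by a diffeomorphism that agrees with the identity to high finite order on the boundary changes both. For wave equations one can first determine the boundary jets in a suitable gauge. For a general operator the boundary may be characteristic and the characteristic roots may be multiple, and the known boundary determination results do not apply.

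The purpose of this article is to do without the prior information. The most optimistic statement, that the Cauchy data always determine the scattering relation, turns out to be false. We prove that it can fail only in three specific geometric situations.

\subsection{Real principal type operators}

Throughout, $M$ is a compact manifold of dimension $n\ge2$ with smooth boundary, and $P$ is a differential operator of order $m\ge1$ with smooth coefficients and real principal symbol $p$. A \emph{ray} is a maximal null bicharacteristic in $T^*M\setminus0$. As in \cite{OSSU}, $P$ is of \emph{real principal type} if every ray is defined on a compact interval, possibly a single point. The set of end points of rays is denoted by $\p'_{\mathrm{null},P}$, and the \emph{scattering relation} $\alpha_P$ exchanges the two ends of each ray. The \emph{Cauchy data set} is
\[
C_P=\{(u,\nabla u,\dots,\nabla^{m-1}u)|_{\p M}\,;\,u\in H^m(M),\ Pu=0\}.
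\]
We write $\sub[P]$ for the subprincipal symbol with respect to a fixed nonvanishing half density.

Let $\B=T^*M|_{\p M}$, and let $\iota^*:\B\to T^*\p M$ be restriction. The points of a ray in $\B$ are its \emph{contacts}. We say that $z\in\B$ \emph{lies over} $\rho$ if $\iota^*z=\rho$. The points over $\rho$ form a \emph{normal line} $\{z+\tau\nu\}$, where $\nu$ is the inward conormal. On this line $p$ is a polynomial $p(\rho,\tau)$ in $\tau$. Let $Z$ be the union of the normal lines on which $p$ vanishes identically. The \emph{reduced scattering relation} is
\[
\Lambda_P=\{(\iota^*z,\iota^*\alpha_P(z))\,;\,z\in\p'_{\mathrm{null},P},\ \alpha_P(z)\ne z\}.
\]

\begin{Definition}
Let $P$ be of real principal type.
\begin{enumerate}
\item $P$ is \emph{returning} if, for every $\rho$ in some nonempty open subset of $T^*\p M$, there is a ray with two different contacts over $\rho$.
\item $P$ is \emph{refocusing} if there is a nonempty open $\Gamma\subset\p M$ such that, for a dense set of $\rho\in T^*\Gamma$, the polynomial $p(\rho,\cdot)$ has $m$ distinct real roots and the corresponding $m$ rays all have their other end over one covector $\rho'\ne\rho$.
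\item A ray $\gamma$ is \emph{degenerate} if $\{t\,;\,\gamma(t)\in Z\}$ has positive measure.
\end{enumerate}
\end{Definition}

First order and strictly hyperbolic operators are never returning, since their rays never revisit a point of $M$. An operator with an elliptic factor of positive order is never refocusing, whereas a first order operator always is. The set $Z$ lies over characteristic boundary points. For a Lorentzian wave operator it consists of the null conormals, so null geodesics gliding along a timelike boundary are not degenerate.

\subsection{Determining the scattering relation and ray transforms}

In the theorems below, $P_1$ and $P_2$ are real principal type operators of order $m\ge1$ on $M$ with principal symbols $p_1$ and $p_2$. The main result assumes no agreement of the two operators anywhere.

\begin{Theorem}\label{thm1}
Assume that $C_{P_1}=C_{P_2}$ and that neither operator is returning.
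\begin{enumerate}
\item[(a)] There is an open dense set $\mathcal O\subset T^*\p M$ such that $\Lambda_{P_1}$ and $\Lambda_{P_2}$ contain the same pairs $(\rho,\rho')$ with $\rho\in\mathcal O$.
\item[(b)] If at least one of the operators is not refocusing, then
\begin{equation}\label{prop}
p_2=c\,p_1\text{ on }\B\quad\text{for a nonvanishing }c\in C^\infty(\p M,\R).
\end{equation}
If in addition neither operator has degenerate rays, then
\[
\p'_{\mathrm{null},P_1}=\p'_{\mathrm{null},P_2},\qquad\alpha_{P_1}=\alpha_{P_2}.
\]
\end{enumerate}
\end{Theorem}

The last assertion is a special case of the next theorem, which treats one ray at a time and allows returning and refocusing operators. Under \eqref{prop} the set $Z$ is the same for both operators.

\begin{Theorem}\label{thm2}
Assume that $C_{P_1}=C_{P_2}$ and that \eqref{prop} holds. Let $\gamma_1$ be a ray of $P_1$, and let $\gamma_2$ be the ray of $P_2$ through an end point of $\gamma_1$. Suppose that for $j=1,2$
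\begin{equation}\label{adm}
dp_2=c\,dp_1\text{ at }\gamma_j(t)\quad\text{for almost every $t$ with }\gamma_j(t)\in Z,
\end{equation}
which is automatic for nondegenerate rays. Then $\gamma_1$ and $\gamma_2$ have the same end points.
\end{Theorem}

In particular, $\alpha_{P_1}=\alpha_{P_2}$ on all rays as soon as the principal symbols agree to first order on $\p M$. Nothing is required of the lower order terms. These are the subject of the next result.

\begin{Theorem}\label{thm3}
Assume that $C_{P_1}=C_{P_2}$ and that $P_1-P_2$ has order $r\le m-1$ and principal symbol $q$. Let $\gamma:[0,T]\to T^*M$ be a nondegenerate ray, or more generally a ray such that $q(\gamma(t))=0$ for almost every $t$ with $\gamma(t)\in Z$. Then
\[
\exp\Big[i\int_0^Tq(\gamma(t))\,dt\Big]=1\ \text{ if }r=m-1,\qquad\int_0^Tq(\gamma(t))\,dt=0\ \text{ if }r\le m-2.
\]
\end{Theorem}

For $r=m-1$ one has $q=\sub[P_1]-\sub[P_2]$. Thus Theorems \ref{thm2} and \ref{thm3} contain \cite[Theorems 1.1 and 1.2]{OSSU}. All three theorems allow cusps, multiple roots, and tangencies of any order.

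Finally we drop the assumption that the principal symbols coincide in the interior.

\begin{Theorem}\label{thm4}
Assume that $C_{P_1}=C_{P_2}$ and that \eqref{prop} holds. Let $\gamma_j:[0,T_j]\to T^*M$ be rays of $P_j$ with the same initial point, which meet the boundary only at their ends and transversally. Suppose that $c=1$ near the ends. Then
\[
\exp\Big[i\int_0^{T_2}\sub[P_2](\gamma_2(t))\,dt\Big]=i^{\mathfrak m}\exp\Big[i\int_0^{T_1}\sub[P_1](\gamma_1(t))\,dt\Big].
\]
The integer $\mathfrak m$, defined in \eqref{maslov}, is a relative Maslov index. It depends only on $p_1$, $p_2$ and the rays, and it vanishes if $p_1=p_2$.
\end{Theorem}

The condition $c=1$ is a normalization, which one achieves by multiplying $P_1$ by a nonvanishing function.

\subsection{Special cases}

The first example shows that \cite[Theorem 1.1]{OSSU} is false without a boundary assumption, and that neither returning nor refocusing operators can be admitted in Theorem \ref{thm1}(b).

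\begin{Example}\label{ex1}
Let $P_k=\p_t^2-k^2\p_x^2$ for $k=1,2,\dots$ on $[0,2\pi]\times(\R/2\pi\mathbb Z)$. By Fourier series, the $H^2$ solutions correspond to data $(u,\p_tu)|_{t=0}=(f,g)\in H^2\times H^1$, and their data at $t=2\pi$ are $(f+\int g\,dx,\,g)$. So $C_{P_k}$ is independent of $k$, although the characteristic sets are pairwise disjoint. These operators are refocusing but not returning.

Next take the M\"obius band obtained from $[0,\pi]\times(\R/2\pi\mathbb Z)$ by identifying $(t,x)$ with $(\pi-t,x+\pi)$, and let $k$ be odd. The solutions are the series $\sum_lf_l\cos(klt)e^{ilx}$. Hence the Cauchy data are $(u,\p_tu)=(f,0)$ with $f\in H^2$, again independently of $k$. These operators are returning but not refocusing.
\end{Example}

The second example shows that \eqref{adm} cannot be omitted from Theorem \ref{thm2}.

\begin{Example}\label{ex2}
Let $M\subset\R^2$ be a large disc minus the interiors of two smooth compact convex sets $K_\pm$, where
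\[
[1,2]\times[-1,0]\subset K_-\subset[0,3]\times(-\infty,0],\qquad[7,8]\times[0,1]\subset K_+\subset[6,9]\times[0,\infty).
\]
Let $\phi$ be smooth and supported in $(1,2)\cup(4,5)\cup(7,8)$, with integrals $1,-1,1$ over these intervals. Let $\psi\in C_c^\infty((-1,1))$ equal $1$ near $0$. Put
\[
P_1=D_x,\qquad P_2=D_x+\phi(x)y\psi(y)D_y.
\]
The coefficients agree on $\p M$. Let $\Psi_s$ be the flow of $y\psi(y)\p_y$, and set $f_+(x)=\int_0^{\min(x,6)}\phi$ and $f_-(x)=\int_3^{\max(x,3)}\phi$. The map given by $(x,y)\mapsto(x,\Psi_{f_\pm(x)}(y))$ for $\pm y\ge0$ is a bi-Lipschitz homeomorphism of $M$. It fixes $\p M$ pointwise and carries $P_1$ to $P_2$ almost everywhere in $M$. Therefore $C_{P_1}=C_{P_2}$. However, over the line $y=0$ the flow of $p_1$ preserves the covector $dy$, while the flow of $p_2$ multiplies it by $e^{-\int\phi}=e^{-1}$. So $\alpha_{P_1}\ne\alpha_{P_2}$.
\end{Example}

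The third example shows that the factor $i^{\mathfrak m}$ is needed even if $P_1=P_2$ near $\p M$.

\begin{Example}
Let $P_1=\p_t^2-\Delta_{S^2}+\frac14$ on $[0,2\pi]\times S^2$. The frequencies are $l+\frac12$, so Cauchy data change sign after time $2\pi$. Let $P_0$ be the pullback of the same operator on $[0,4\pi]\times S^2$ by a reparametrization of time which is a translation near each end. Put $P_2=e^{-i\phi}P_0e^{i\phi}$, where $\phi(t)=0$ near $0$ and $\phi(t)=\pi$ near $2\pi$. Then $C_{P_1}=C_{P_2}$. The exponentials in Theorem \ref{thm4} are $1$ for $P_1$ and $-1$ for $P_2$.
\end{Example}

\subsection{Methods}

The proof in \cite{OSSU} glues a solution for $P_2$ inside $M$ to a solution for $P_1$ outside, and applies propagation of singularities. This requires the glued operator to be smooth. We use instead that the difference of two solutions with the same Cauchy data obeys a lossless $H^m_0$ bound, by the open mapping theorem. Hardy's inequality then controls this difference within distance $h$ of the boundary. This is enough to derive a transport equation relating the semiclassical measures of the two solutions across $\p M$.

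Gliding rays need further input. Almost every contact outside $Z$ is a limit of non-real roots, and at such points decaying solutions show that the two Hamilton fields are proportional. To prove \eqref{prop} we compute the Green form on special solutions attached to each root of $p_j(\rho,\cdot)$. Multiple real roots are handled by generalized Airy functions.

\subsection{Previous literature and outlook}

The closest work is \cite{OSSU}. We use its solvability estimate and its Gaussian beams, which go back to \cite{PU,KV}. Our Lemma \ref{transfer} is a uniform version of \cite[Lemma 2.7]{OSSU}. Decaying solutions for a simple non-real root are constructed in \cite[Theorem 5.1]{OSSU}, and for systems in \cite{ISSW}. The boundary determination results of these papers require simple roots, and we do not use them.

For Lorentzian wave equations, boundary jets, the lens relation and light ray transforms along transversal rays were recovered in \cite{SY}; see \cite{YZ} for data on disjoint sets. The work \cite{CHS} applies the method of \cite{OSSU} to equations with memory whose coefficients agree in the exterior. The reduced scattering relation is studied in \cite{ES}, where it is shown to determine the null bicharacteristic flow up to a natural phase space gauge. For propagation of semiclassical measures and wave front sets across interfaces see \cite{Mi,GanW,GalW}. Maslov factors in the symbols of parametrices are classical \cite{DH}.

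The following questions are left open.
\begin{enumerate}
\item[1.] Does Theorem \ref{thm1}(a) hold off the diagonal for returning operators?
\item[2.] Example \ref{ex2} has order one. Are degenerate rays truly exceptional when $m\ge2$, or in Theorem \ref{thm3}?
\item[3.] Can the nontrapping assumption, which we keep throughout, be weakened?
\end{enumerate}

Section \ref{sec2} treats the geometry of contacts and the Green form, and Section \ref{sec3} provides the special solutions. Theorems \ref{thm2}--\ref{thm4} are proved in Section \ref{sec4} and Theorem \ref{thm1} in Section \ref{sec5}. Two auxiliary proofs are deferred to Appendix \ref{app}.

\section{Preliminaries}\label{sec2}

Embed $M$ in a closed manifold $X$ and extend all operators to $X$, keeping the principal symbols real. Fix $x_n\in C^\infty(X)$ with $M=\{x_n\ge0\}$ and $\nu=dx_n\ne0$ on $\p M=\{x_n=0\}$. Inner products refer to a density $dV$ that is a product near $\p M$, and boundary coordinates $(x',x_n)$ are chosen with $dV=dx$. Let $\Sigma\subset T^*X\setminus0$ be the characteristic set of $P$, and $\Sigma_j$ that of $P_j$.

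\subsection*{Real principal type operators}

Nontrapping implies that rays are injective, that $dp\ne0$ on them, and that $p$ does not vanish identically on any fiber over $M$. The continuation of a ray visits $X\setminus M$ at times arbitrarily close to either end. Hence the parameter lengths of rays are locally bounded.

We say that $z\in\Sigma\cap\B$ is a \emph{limit of non-real roots} if $z=\lim(\rho_l,\tau_l)$, where $\im\tau_l>0$ and $\tau_l$ is a root of the nonzero polynomial $p(\rho_l,\cdot)$.

\begin{Lemma}\label{geom}
\textup{(a)} A normal line contains only finitely many points of $\Sigma$ at which $H_p$ is tangent to it. Hence an injective null bicharacteristic segment spends zero time on each normal line.

\textup{(b)} Let $\gamma$ be a ray. For almost every $t$ with $\gamma(t)\in\B\setminus Z$, the point $\gamma(t)$ is a limit of non-real roots.
\end{Lemma}

\begin{proof}
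(a) Otherwise the polynomials $p$ and $d_{x',\xi}p$ vanish on the whole line, and the bicharacteristics through its points are trapped. Every non-isolated time spent on the line is a time of tangency, so the set of times spent there is countable.

(b) Let $\gamma(t)=(\rho,\lambda)$, where $\lambda$ is a root of multiplicity $k$. The times with $k=1$ are isolated contact times. If $k\ge2$ and $d_\rho p=0$, then $\p_{x_n}p\ne0$ and
\[
H_p\p_{\xi_n}^{k-1}p=-\p_{x_n}p\,\p_{\xi_n}^kp\ne0 .
\]
So these times also form a countable set. In the remaining case there is a direction $v$ with
\[
p(\rho+\eps v,\lambda+\zeta)=e\,(\zeta^k+\eps)+O(|\zeta|^{k+1}+|\eps\zeta|+\eps^2),\qquad e\ne0.
\]
By Rouch\'e's theorem there is a root $\zeta=\eps^{1/k}(e^{i\pi/k}+o(1))$ as $\eps\to0^+$.
\end{proof}

Call $\rho\ne0$ \emph{regular} if near $\rho$ the polynomial $p(\rho,\cdot)$ is nonzero, with constant degree and a constant number of distinct complex roots. By lower semicontinuity of these integers, the regular covectors form an open dense set. On this set the roots are smooth, their multiplicities are locally constant, and real roots stay real. For a pair of operators, regular means regular for both.

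Near a real root $\lambda$ of multiplicity $k\ge2$ over a regular covector we can write
\begin{equation}\label{normal}
p=e\big((\xi_n-\lambda(x',\xi'))^k+\kappa x_n\big),
\end{equation}
with $e$ and $\kappa$ smooth and nonvanishing. We use the same letters for their values at the point. The bicharacteristic through this point at $t=0$ satisfies
\begin{equation}\label{contact}
\begin{gathered}
\xi_n(t)-\lambda=-e\kappa t+O(t^2),\qquad(x',\xi')(t)-\rho=O(t^k),\\
x_n(t)=-(-e\kappa t)^k/\kappa+O(t^{k+1}).
\end{gathered}
\end{equation}
Thus contacts over regular covectors are isolated. Such a contact is an end of a ray of positive length exactly when its multiplicity is odd. The next lemma is proved in Appendix \ref{app}.

\begin{Lemma}\label{generic}
Let $\mathcal U\subset T^*\p M$ be an open dense set of regular covectors. The set of $\rho\in\mathcal U$ such that every ray passing over $\rho$ has all its contacts over $\mathcal U$ is open and dense.
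\end{Lemma}

\subsection*{Cauchy data sets}

From now on $P$ stands for the semiclassical operator $h^mP$, and we use the calculus in \cite{Zw}. The spaces $H^s$ carry the usual norms and $H^s_h$ the semiclassical ones. A family is \emph{negligible} if it is $O(h^\infty)$ in $H^s$ for a large fixed $s$.

By \cite[Proposition 2.2(d)]{OSSU}, if $f\in H^s(M)$ annihilates all distributional solutions of $P^*v=0$ supported in $M$, then $Pu=f$ has a solution with $\norm u_{H^{s+m-1}(M)}\le Ch^{-m}\norm f_{H^s(M)}$. This applies to $f=Pu_0$. So if $Pu_0$ is negligible in $M$, a negligible correction turns $u_0$ into an exact solution. Such corrections will not be displayed.

Integration by parts gives the Green form
\begin{equation}\label{green}
\G_P(u,v):=(Pu,v)_M-(u,P^*v)_M=ih\sum_{j,l<m}\int_{\p M}G_{jl}(hD_n)^ju\ \overline{(hD_n)^lv}\,dx'.
\end{equation}
Here the $G_{jl}$ are tangential semiclassical differential operators, whose principal symbols satisfy
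\[
\sum g_{jl}(\rho)\tau^j\sigma^l=b(\rho,\tau,\sigma):=\frac{p(\rho,\tau)-p(\rho,\sigma)}{\tau-\sigma}.
\]
In the rest of the article $C_{P_1}=C_{P_2}$, and $\G$ and $b$ refer to $P_2$.

\begin{Lemma}\label{transfer}
Let $u\in H^m(M)$ solve $P_1u=0$. There is $w\in H^m_0(M)$ with $P_2(u-w)=0$ and $\norm w_{H^m}\le C\norm u_{H^m(M)}$. If $w$ and $U=u-w$ are extended by zero, then for $v\in H^m(X)$
\begin{gather}
\G(u,v)=-(U,P_2^*v),\label{ident}\\
|\G(u,v)|\le C\norm u_{H^m_h(M)}\big(\norm{P_2^*v}_{L^2}+h^{-m}\norm{P_2^*v}_{H^{-m}(X)}\big).\label{ineq}
\end{gather}
If $p_2(x,\nu)=0$ on an open set $\Gamma\subset\p M$ and $u\in H^s(M)$, then $P_2u=0$ on $\Gamma$.
\end{Lemma}

\begin{proof}
The pairs $(u,w)\in H^m\times H^m_0$ with $P_1u=P_2(u-w)=0$ form a closed subspace. It projects onto $\ker P_1$, so the open mapping theorem gives the bound on $w$. Since $\G(w,v)=0$ we obtain \eqref{ident}, and \eqref{ineq} follows.

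For the last claim fix $h$ and take $v=\eps^{-1}\psi(x_n/\eps)f(x')$, where $f\in C_c^\infty(\Gamma)$, $\psi\in C_c^\infty((0,1))$ and $\int\psi=1$. The coefficient of $D_n^m$ in $P_2^*$ is $O(x_n)$, so $\norm{P_2^*v}_{L^2}=O(\eps^{1/2-m})$. Also $\norm w_{L^2(x_n<\eps)}=O(\eps^m)$. Hence $(P_2u,v)_M=(w,P_2^*v)\to0$ as $\eps\to0$. The left side tends to $\int_\Gamma P_2u\,\bar f\,dx'$.
\end{proof}

\section{Quasimode construction}\label{sec3}

\subsection*{Gaussian beams}

We recall the construction in \cite[Theorem 3.1]{OSSU}. It is stated there with $\chi$ the indicator function of an interval and with $H(0)=i\,\mathrm{Id}$. Steps 1--8 of its proof give the following form. Subprincipal symbols now refer to the half density $|dV|^{1/2}$.

\begin{Proposition}\label{beam}
Let $\gamma(t)=(x(t),\xi(t))$ be an injective null bicharacteristic segment in $X$. There are a phase $\Phi(x,t)$ and an amplitude $a\sim\sum h^ja_j$, supported near the curve $(x(t),t)$, with the following properties. Write
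\[
I[f](x)=h^{-\frac{n+1}4}\int e^{i\Phi(x,t)/h}f(x,t)\,dt
\]
for smooth amplitudes $f$ with compact support near the curve, and let $\chi(t)$ be a real cutoff function.
\begin{enumerate}
\item[(a)] On the curve $\Phi=0$, $d_x\Phi=\xi$, $\p_x^2\Phi=H$, $\p_t\Phi=0$, $d_x\p_t\Phi=-\eta$ and $\p_t^2\Phi=\eta\cdot\dot x$, where $\eta=H\dot x-\dot\xi$. Moreover $\im\Phi\gtrsim|x-x(t)|^2$. The graph of $H(t)$ is transported by the linearized flow, and $H(0)$ may be any symmetric matrix with $\im H(0)>0$.
\item[(b)] In coordinates with $dV=dx$,
\[
a_0(x(t),t)=\exp\Big[-\int_0^t\big(\tfrac12\operatorname{tr}(p_{\xi\xi}H+p_{x\xi})+i\sub[P]\big)\,ds\Big].
\]
\item[(c)] $I[f]$ is bounded in $L^2$ and microlocalized on the part of $\gamma$ corresponding to $\supp f$. One has $PI[\chi a]=-ihI[\chi'a]+O(h^\infty)$.
\item[(d)] Let $\tilde P$ have principal symbol $p$, and let $\tilde a$ be the amplitude for $\tilde P^*$ with the same phase. There is $c_0>0$ such that for every semiclassical differential operator $R$, with principal symbol $\varsigma$,
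\[
(RI[\chi a],I[\chi\tilde a])\to c_0\int\chi^2\varsigma(\gamma(t))\exp\Big[-i\int_0^t(\sub[P]-\sub[\tilde P])(\gamma(s))\,ds\Big]dt.
\]
\end{enumerate}
\end{Proposition}

Taking $\tilde P=P^*$, we see that $I[\chi a]$ has the semiclassical measure $\chi^2W\,dt$ on $\gamma$, where
\[
W(t)=c_0\exp\Big[2\int_0^t\im\sub[P](\gamma(s))\,ds\Big].
\]
Suppose that $\chi=1$ on $[t_-,t_+]$, and that $x(t)\notin M$ for $t\in\supp\chi\setminus(t_-,t_+)$. Then $PI[\chi a]$ is negligible near $M$. The corresponding exact solution in $M$ will be called a \emph{beam}. For a beam along a ray, $\supp\chi$ can be taken arbitrarily close to the interval of the ray.

Semiclassical derivatives of $I[f]$ have the same form as $I[f]$, so the next lemma applies to them as well.

\begin{Lemma}\label{thin}
Let $\omega=(1+|x_n|/h)^{-1}$. Then $\norm{\omega I[f]}_{L^2(X)}\to0$ and $h^{1/2}\norm{I[f]}_{L^2(\p M)}\to0$.
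\end{Lemma}

\begin{proof}
Put $\phi_t=e^{i\Phi(\cdot,t)/h}f(\cdot,t)$. The square of either quantity is $\iint K_h(t,s)\,dt\,ds$, where
\[
K_h(t,s)=h^{-\frac{n+1}2}\int\phi_t\bar\phi_s\,dm_h
\]
and $dm_h$ is $\omega^2dV$ or $h\,dx'$, respectively. The Gaussian bound in Proposition \ref{beam}(a) gives $|K_h|\le C$, and the region $|x_n|\ge h^{3/4}$ contributes $O(h^{1/4})$. If $\gamma(t)$ and $\gamma(s)$ are not on a common normal line, the remaining region contributes $O(h^\infty)$, by Gaussian decay or by nonstationary phase in $x'$. So $K_h\to0$ almost everywhere by Lemma \ref{geom}(a), and dominated convergence applies.
\end{proof}

\subsection*{Cauchy data of beams}

Fix $\rho=(0,\xi_0')\in T^*\p M$. For a function $f$ on the boundary put
\[
f^\sharp(y)=h^{\frac{n-1}4}e^{-iy\cdot\xi_0'/\sqrt h}f(\sqrt h\,y).
\]
We call $u$ a \emph{packet at $\lambda\in\R$ of width $\delta$ with profile $g\otimes F$} if
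\begin{equation}\label{packet}
\big(\delta^{-j}(hD_n-\lambda)^ju|_{\p M}\big)^\sharp\to D^jF(0)\,g\quad\text{in }\Sc(\R^{n-1}),\qquad j\ge0 .
\end{equation}
Here we ignore terms whose Cauchy data are microlocally negligible near $\rho$. They do not contribute to $\G(u,v)$ when the Cauchy data of $v$ are microlocalized at $\rho$. A packet at $0$ of width $1$ is called a \emph{unit packet}.

Taylor expansion of the symbols in \eqref{green} gives two formulas for such pairs $u,v$. For unit packets with profiles $g\otimes s^le^{i\tau s}$ and $\tilde g\otimes e^{i\bar\sigma s}$,
\begin{equation}\label{G1}
(ih)^{-1}\G(u,v)\to(g,\tilde g)\,(-i\p_\tau)^lb(\rho,\tau,\sigma).
\end{equation}
Next let $p_2$ have the form \eqref{normal} near $(\rho,\lambda)$, and let $\delta=h^{1/(k+1)}$, so that $h^{1/2}\ll\delta$. For packets at $\lambda$ of width $\delta$ with profiles $g\otimes F$ and $\tilde g\otimes V$,
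\begin{equation}\label{G2}
\begin{gathered}
(ih\delta^{k-1})^{-1}\G(u,v)\to e\,(g,\tilde g)\,\Omega(F,V),\\
\Omega(F,V):=\sum_{j+l=k-1}D^jF(0)\overline{D^lV(0)}.
\end{gathered}
\end{equation}

The profiles at a multiple root solve a model equation. Let $\Sc_+$ be the Schwartz space on $[0,\infty)$. The following lemma is proved in Appendix \ref{app}.

\begin{Lemma}\label{airy}
Let $k\ge2$ and $\kappa\in\R\setminus0$. Put $L=D_s^k+\kappa s$, $\Theta(\zeta)=\frac{\zeta^{k+1}}{(k+1)\kappa}$, and $\A(s)=\int_\R e^{is\zeta+i\Theta(\zeta)}d\zeta$.
\begin{enumerate}
\item[(a)] $L\A=0$ and $\A(0)\ne0$. If $k$ is even and $\kappa<0$, then $\A$ and its derivatives decrease rapidly as $s\to-\infty$.
\item[(b)] $L$ maps $\Sc_+$ onto $\Sc_+$.
\item[(c)] If $k\ge3$, some $V\in\Sc_+$ satisfies $LV=0$ and $D^{k-1}V(0)\ne0$. If $k$ is even and $\kappa>0$, the kernel of $L$ in $\Sc_+$ has dimension at least $k/2$.
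\end{enumerate}
\end{Lemma}

\begin{Lemma}\label{trace}
Let $\gamma(0)=(\rho,\lambda)$, where $\lambda$ is a root of multiplicity $k$, and $\rho$ is regular if $k\ge2$. Put $\delta=h^{1/(k+1)}$ and $u=h^{1/2}\delta^{-1}I[\chi a]$, where $\chi=1$ near $0$ and $\supp\chi$ is small. Then the left sides of \eqref{packet} are bounded in $\Sc$.

If $k=1$, then $(u|_{\p M})^\sharp$ converges to
\begin{equation}\label{gauss}
g(y)=a_0\Big(\frac{2\pi i}{\eta\cdot\dot x}\Big)^{1/2}e^{\frac i2\hat Hy\cdot y},\qquad\hat H=\Big(H-\frac{\eta\otimes\eta}{\eta\cdot\dot x}\Big)\Big|_{T\p M}.
\end{equation}
If $k\ge2$, then $u$ is a packet at $\lambda$ of width $\delta$ with profile $g\otimes\A$, where $g$ is a nonzero Gaussian.

In both cases $u$ is a unit packet with profile $g_0\otimes e^{i\lambda s}$, where $g_0$ is a nonzero multiple of $g$. For $\delta'\gg\delta$ it is also a packet at $\lambda$ of width $\delta'$ with profile $g_0\otimes1$.
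\end{Lemma}

\begin{proof}
If $k=1$ then $\dot x_n(0)\ne0$, so $\im\Phi(x',0,t)\gtrsim|x'|^2+t^2$. Substitute $(x',t)=\sqrt h(y,r)$, pass to the limit by dominated convergence, and evaluate the Gaussian integral in $r$. Derivatives only produce polynomial factors.

Let $k\ge2$. By homogeneity $\xi\cdot\dot x=0$, so $\xi(t)\cdot x(t)=\int_0^t\dot\xi\cdot x$. Hence \eqref{contact} gives
\[
\Phi(x',0,t)=\Phi(x',0,0)+\Theta(-e\kappa t)+t^{k+2}f_0(t)+t^kf_1(t)\cdot x'+tf_2(x',t)x'\cdot x'
\]
with smooth $f_j$. It also gives $\im\Phi(x',0,t)\gtrsim|x'|^2$, because $|x'(t)|\lesssim|x_n(t)|$. Fix a small $\eps>0$. The region $|x'|\ge h^{1/2-\eps}$ contributes $O(h^\infty)$. In the region where $|x'|\lesssim h^{1/2-\eps}$ and $|t|\ge\delta h^{-\eps}$ we have
\[
|\p_t\Phi|\gtrsim|t|^k,\qquad|\p_t^j\Phi|\lesssim|t|^{k+1-j}\quad(j\ge1).
\]
Each integration by parts in $t$ gains $h|t|^{-k-1}\le h^{\eps}$, so this region also contributes $O(h^\infty)$.

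In the remaining region put $x'=\sqrt h\,y$ and $-e\kappa t=\delta\zeta$, so that $|y|,|\zeta|\lesssim h^{-\eps}$. For some $\eps_0>0$ independent of $\eps$,
\[
\Phi/h=y\cdot\xi_0'/\sqrt h+\tfrac12H(0)y\cdot y+\Theta(\zeta)+O(h^{\eps_0-C\eps}).
\]
Applying $\delta^{-j}(hD_n-\lambda)^j$ replaces the amplitude by $a_0(0,0)\zeta^j+O(h^{\eps_0-C\eps})$. These error bounds persist under differentiation in $y$. Choosing $\eps$ small depending on $j$ and the seminorm, we obtain \eqref{packet} with $F=\A$ and $g=a_0(0,0)|e\kappa|^{-1}e^{iH(0)y\cdot y/2}$. The last assertions follow since $\A(0)\ne0$.
\end{proof}

\subsection*{Boundary layers}

The solutions in the next lemma will be called \emph{layers}.

\begin{Lemma}\label{layer}
Consider one of the following situations:
\begin{enumerate}
\item[(i)] $p(\rho,\cdot)\not\equiv0$, $\lambda=0$, $\delta=1$ and $L=p(\rho,D_s)$;
\item[(ii)] $p$ has the form \eqref{normal} near $(\rho,\lambda)$, $\delta=h^{1/(k+1)}$ and $L=D_s^k+\kappa s$.
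\end{enumerate}
Let $g\in C_c^\infty(\R^{n-1})$, and let $F\in\Sc_+$ solve $LF=0$. Then $Pu=0$ has a solution in $M$ which, up to a negligible term, is a fixed cutoff times
\[
h^{-\frac{n-1}4}e^{i(x'\cdot\xi_0'+x_n\lambda)/h}F_h(x'/\sqrt h,\delta x_n/h),\qquad F_h\to g\otimes F\text{ in }\Sc.
\]
It is a packet with profile $g\otimes F$, and $\norm u_{H^m_h(M)}\lesssim(h/\delta)^{1/2}$.
\end{Lemma}

\begin{proof}
Conjugate $P$ by the exponential, change variables to $(y,s)=(x'/\sqrt h,\delta x_n/h)$, and expand the coefficients in Taylor series. Up to a scalar factor the result is
\[
L+\sum_{j\ge1}\epsilon^jL_j,
\]
where $\epsilon=h^{1/2}$ in (i), $\epsilon=\delta^{1/2}$ in (ii), and the $L_j$ have polynomial coefficients. The operator $L$ is surjective on $\Sc_+$. In (ii) this is Lemma \ref{airy}(b), and in (i) one solves for one linear factor at a time. So we can solve recursively for the terms of $F_h\sim g\otimes F+\sum\epsilon^jF_j$ in the algebraic tensor product $C_c^\infty\otimes\Sc_+$. Borel summation gives an approximate solution with error $O(h^\infty)$, which we correct as in Section \ref{sec2}.
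\end{proof}

\section{Determining the scattering relation and ray transforms}\label{sec4}

Let $u$ be a beam for $P_1$ along a segment $\gamma$, and let $w$ and $U$ be given by Lemma \ref{transfer}. Then $\norm w_{H^m}\lesssim h^{-m}$, so $U$ is bounded in $L^2$ microlocally away from the zero section. Along a subsequence it has a semiclassical measure $\mu$ on $T^*X\setminus0$, supported over $M$. Put $\mathcal L=H_{p_2}+2\im\sub[P_2]$. The following transport equation replaces the gluing argument of \cite{OSSU}.

\begin{Proposition}\label{flux}
Let $\varphi\in C_c^\infty(T^*X\setminus0)$ be real.
\begin{enumerate}
\item[(a)] If $\supp\varphi$ meets no normal line through a contact of $\gamma$, then $\int\mathcal L\varphi\,d\mu=0$.
\item[(b)] Suppose that $p_2=cp_1$ over an open set $\Gamma\subset\p M$, where $c\in C^\infty(X,\R)$, and that $\supp\varphi$ does not meet the fibers over $\p M\setminus\Gamma$. Then
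\begin{equation}\label{fluxeq}
\int\mathcal L\varphi\,d\mu=\int_{t_-}^{t_+}\theta(t)\frac d{dt}\big[W(t)(c\varphi)(\gamma(t))\big]\,dt.
\end{equation}
Here $0\le\theta\le1$, $\theta(t)=1$ if $x(t)\in M^{\mathrm{int}}$, and $\theta(t)=0$ if $x(t)\notin M$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $A=A^*$ be a quantization of $\varphi$. The operator $(ih)^{-1}(AP_2-P_2^*A)$ has principal symbol $\mathcal L\varphi$, so
\[
\tfrac2h\im(P_2U,AU)\to\int\mathcal L\varphi\,d\mu .
\]
By \eqref{ident}, $(P_2U,AU)=-\G(u,AU)$. In case (a) this is $O(h^\infty)$. We turn to (b), choosing $A$ with kernel supported away from $\p M\setminus\Gamma$.

\step1 Estimates near the boundary.

Let $B$ be compactly microlocalized, and let $f_\pm$ be supported in $\{\pm x_n\ge0\}$. The kernel of $B$ is $O(h^{-n}(1+d(x,y)/h)^{-N})$ for all $N$, so Schur's test gives
\begin{equation}\label{offdiag}
|(f_-,Bf_+)|\le C_N\norm{\omega^Nf_-}\,\norm{\omega^Nf_+}.
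\end{equation}
Hardy's inequality in $H^m_0(M)$ gives
\begin{equation}\label{hardy}
\norm{\omega^mw}\le h^m\norm{x_n^{-m}w}\le Ch^m\norm w_{H^m}\le C.
\end{equation}

\step2 The right side of \eqref{fluxeq}.

Write $u_+=1_Mu$ and $u_-=u-u_+$. By \eqref{offdiag} and Lemma \ref{thin}, the semiclassical measures of $u_+$ and $u_-$ add up to that of $u$, after passing to a subsequence. So the measure of $u_+$ is $\theta W\,dt$ with $\theta$ as stated. Let $\tilde P=cP_1$. Since $\sub[\tilde P]=c\,\sub[P_1]+\frac i2H_{p_1}c$, the commutator formula shows that $\frac2h\im(\tilde Pu_+,Au_+)$ tends to the right side of \eqref{fluxeq}.

\step3 Comparison of the two sides.

Let $Q=P_2-\tilde P$ and $B=\tilde P^*A-AP_2$. On the support of $A$ we can write
\[
Q=x_nQ_0+hQ_1,\qquad B=x_nB_0+hB_1,
\]
where the $Q_j$ are semiclassical differential operators and the $B_j$ are compactly microlocalized. Recall that $U=u_+-w$, that $P_2w=1_MQu$, and that $\tilde Pu$ is negligible near $M$. Hence
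\begin{align*}
(P_2U,AU)-(\tilde Pu_+,Au_+)&=-\G_Q(u,AU)-(\tilde Pu_+,Aw)\\
&=-\G_Q(u,AU)+(u_-,A1_MQu)+(u_-,Bw)+O(h^\infty).
\end{align*}
The principal symbol of $Q$ vanishes over $\Gamma$, so $\G_Q$ carries a factor $h^2$. The traces of $AU$ and its semiclassical derivatives are $O(h^{-1/2})$, and those of $u$ are $o(h^{-1/2})$ by Lemma \ref{thin}. So the first term is $o(h)$. Since $|x_n|\omega\le h$, the other two terms are $O(h\norm{\omega u})=o(h)$, by \eqref{offdiag}, \eqref{hardy} and Lemma \ref{thin}.
\end{proof}

In the rest of this section we assume \eqref{prop}, and we extend $c$ smoothly to $X$.

\begin{Lemma}\label{glancing}
Let $z$ be a limit of non-real roots. Then $dp_2=c\,dp_1$ at $z$. In the setting of Theorem \ref{thm3} one also has $q(z)=0$.
\end{Lemma}

\begin{proof}
Let $\tau$ be a root over $\rho$ with $\im\tau>0$. Take layers $u$ for $P_1$ and $v$ for $P_2^*$, both with profile $g\otimes e^{i\tau s}$. With $Q=P_2-cP_1=x_nQ_0+hQ_1$, the identity \eqref{ident} gives $(Qu,v)_M=0$. Dividing by $h^2$ and letting $h\to0$, we get
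\[
\int_0^\infty\big(s\,q_0(\rho,\tau)+q_1(\rho,\tau)\big)e^{-2s\im\tau}\,ds=0,
\]
where $q_j$ is the principal symbol of $Q_j$. Thus $q_0=-2q_1\im\tau$ at $(\rho,\tau)$. In the limit $q_0(z)=0$, which is the first claim. In the setting of Theorem \ref{thm3} we take $c=1$, and the leading term of the same identity gives $q(\rho,\tau)=0$.
\end{proof}

By Lemmas \ref{geom}(b) and \ref{glancing}, a ray satisfying \eqref{adm} has $H_{p_2}=cH_{p_1}$ at almost every contact time. Call a point of $\Sigma_j\cap\B$ \emph{accessible for $P_j$} if it is a limit of points of $\Sigma_j$ lying outside $M$. End points of rays are accessible.

\begin{Lemma}\label{join}
Let $z$ be accessible for $P_1$, with $c(z)>0$. Let $\gamma:[0,T]\to T^*M$ be the forward part of the $P_1$-ray through $z=\gamma(0)$, and suppose that it satisfies \eqref{adm}. Then $\gamma(T)$ lies on the forward part of the $P_2$-ray through $z$.
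\end{Lemma}

\begin{proof}
Suppose not. Continue the forward part of the $P_2$-ray slightly backward from $z$, and forward to a point outside $M$. Take a flow box $\{(y,t)\}$ for $H_{p_2}$ around this segment that avoids $\gamma(T)$. Put $\varphi=\psi(y)\phi(t)e^{Ct}$, where $\psi,\phi\ge0$ are cutoffs and $\phi$ decreases only in a part of the box outside $M$. Then
\[
\varphi\ge0,\qquad\varphi(z)>0,\qquad\varphi(\gamma(T))=0,\qquad H_{p_2}\varphi\ge C\varphi\ \text{ over }M.
\]
For large $C$ we have $\mathcal L\varphi\ge0$ over $M$. Let $F=\frac d{dt}[W(c\varphi)(\gamma)]$, with $W$ normalized by $W(0)=1$. Then $F=W(cH_{p_1}\varphi+O(1)\varphi)$, so for large $C$ we also have $F\ge0$ at almost every contact time of $\gamma$.

By assumption there are null bicharacteristic segments $\gamma_l:[0,t_l]\to\Sigma_1$ with both ends outside $M$, such that $\gamma_l(0)\to z$ and $t_l\to T$. Apply \eqref{fluxeq} to a beam along $\gamma_l$. This gives $\int_0^{t_l}\theta_lF_l\,dt\ge0$, where $F_l\to F$ uniformly. At each time when $\gamma$ is in the interior, $\theta_l=1$ for large $l$. At almost every other time $F\ge0$. Hence
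\[
0\le\limsup_l\int_0^{t_l}\theta_lF_l\,dt\le\int_0^TF\,dt=-c(z)\varphi(z)<0,
\]
a contradiction.
\end{proof}

\begin{Lemma}\label{access}
A point is accessible for $P_1$ if and only if it is accessible for $P_2$.
\end{Lemma}

\begin{proof}
Let $z\in\Sigma_1\cap\B$ be inaccessible for $P_1$, so that $x_n\ge0$ on $\Sigma_1$ near $z$. Then $dp_1$, and hence $dp_2$, is a nonzero multiple of $dx_n$ at $z$. So near $z$ both $\Sigma_j$ are graphs over $\B$, and $p_1|_\B$ does not change sign. If $c\,\p_{x_n}p_1\,\p_{x_n}p_2>0$ at $z$, then $x_n\ge0$ on $\Sigma_2$ near $z$ as well. We assume that this product is negative and derive a contradiction.

\step1 Reduction to a regular covector.

We have $z\notin Z$. Otherwise $p_1|_\B$ would have a local extremum at all nearby points of the normal line, contrary to Lemma \ref{geom}(a). By Lemma \ref{glancing}, $z$ is not a limit of non-real roots. So for a regular $\rho$ close to $\iota^*z$ there is a real root $\lambda$ with $(\rho,\lambda)$ close to $z$. Its multiplicity $k$ is even. The constants in \eqref{normal} for the two operators satisfy $\kappa_1\kappa_2<0$. The situation is now symmetric, so we may assume that $\kappa_1<0<\kappa_2$.

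\step2 A constraint on the Airy function.

Put $\delta=h^{1/(k+1)}$. Let $u$ be $h^{1/2}\delta^{-1}$ times a beam along the $P_1$-ray through $(\rho,\lambda)$. Let $v$ be a layer for $P_2^*$ with profile $\tilde g\otimes V$, where $V\in\Sc_+$ is any solution of $(D^k+\kappa_2s)V=0$. Then $\G(u,v)=0$.

The ray may have another contact over $\rho$, at a root $\lambda'$ of multiplicity $k'$. Put $\delta'=h^{1/(k'+1)}$. Near $(\rho,\lambda',\lambda)$, the function $b$ is the sum of a function of the form $(\tau-\lambda'(x',\xi'))^{k'}f_1$ and one of the form $(\sigma-\lambda(x',\xi'))^kf_2$, with $f_1,f_2$ smooth. By Lemma \ref{trace}, this contact contributes
\[
O\big(h(\delta'/\delta)(\delta'^{k'}+\delta^k)\big)=o(h\delta^{k-1})
\]
to $\G(u,v)$. Therefore \eqref{G2} gives $\Omega(\A,V)=0$ for all such $V$, where $\A$ is formed with $\kappa_1$.

\step3 Positivity.

The form $\Omega$ is a nondegenerate Hermitian form on the Cauchy data space $\mathbb C^k$. It vanishes on the span of the data of the functions $V$, by integration by parts. That span has dimension at least $k/2$ by Lemma \ref{airy}(c), so it equals its own orthogonal space. Hence some $V$ has the same Cauchy data as $\A$.

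Let $F=\A$ for $s<0$ and $F=V$ for $s>0$. Then $F\in H^k(\R)$ is rapidly decreasing, and it solves $D^kF+\mathcal VF=0$, where $\mathcal V=\kappa_1s$ for $s<0$ and $\mathcal V=\kappa_2s$ for $s>0$. Since $\mathcal V\ge0$ and $k$ is even, pairing with $F$ gives $F=0$. This contradicts $\A(0)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $z$ be the given end point and $z'$ the other end of $\gamma_1$. Changing the signs of the operators, we may assume that $z$ is the initial point of $\gamma_1$ and that $c(z)>0$. By Lemma \ref{join}, $z'$ lies on $\gamma_2$.

By Lemma \ref{access}, $z$ is accessible for $P_2$. Apply Lemma \ref{join} to the pair $(-P_2,-P_1)$. It shows that the initial point of $\gamma_2$ lies on the part of $\gamma_1$ preceding $z$, which is $\{z\}$. So $z$ is the initial point of $\gamma_2$.

The same argument at $z'$ shows that $z'$ is the final point of $\gamma_2$ if $c(z')>0$, and the initial point if $c(z')<0$. The second alternative would force $z'=z$, which is impossible since $c(z)>0$. So $z'$ is the final point of $\gamma_2$.
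\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
By Lemmas \ref{geom}(b) and \ref{glancing}, $q(\gamma(t))=0$ at almost every contact time in $[0,T]$. Let $u$ and $v$ be beams along $\gamma$ for $P_1$ and $P_2^*$, with the same phase and the same cutoff $\chi$. We may take $0\le\chi\le1$ and $\supp\chi\subset[-\eps,T+\eps]$. Let $R=h^{r-m}(P_1-P_2)$, which has semiclassical principal symbol $q$. By \eqref{ident}, $(Ru,v)_M=0$.

Choose smooth functions $0\le\psi_l\le1$ supported in $M^{\mathrm{int}}$, and cutoffs $0\le\tilde\psi_l\le1$ with supports shrinking to $\p M$, such that $|1_M-\psi_l|\le\tilde\psi_l$. Then
\[
|(\psi_lRu,v)|\le\norm{\tilde\psi_lRu}\,\norm v .
\]
Let $h\to0$ using Proposition \ref{beam}(d), and then let $l\to\infty$. In the limit, the square of the right side is bounded by a constant times the integral of $\chi^2|q|^2$ over the contact times, which is $O(\eps)$. Letting $\eps\to0$ we obtain
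\[
\int_0^Tq(\gamma(t))\exp\Big[-i\int_0^t(\sub[P_1]-\sub[P_2])(\gamma(s))\,ds\Big]dt=0.
\]
If $r\le m-2$, the exponential equals $1$. If $r=m-1$, the integrand is $i$ times the derivative of the exponential. This gives both claims.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
Rays near $\gamma_1$ and $\gamma_2$ are nondegenerate. By Theorem \ref{thm2}, the two scattering relations agree near the initial point. A change of half density multiplies both exponentials by the same number, so we may use $|dV|^{1/2}$.

\step1 The amplitude of one beam.

We omit the index $j$. Choose complex solutions $e_0,\dots,e_{n-1}$ of the linearized Hamilton equations that span the graph of $H(t)$, with $dp(e_0)=1$ and $dp(e_l)=0$ for $l\ge1$. This is possible because $dp(y,Hy)=\eta\cdot y$ and $\eta\ne0$. Let $y_l$ be their projections to $TX$, and put $Y=dV(y_0,\dots,y_{n-1})$, using an orientation along the curve. Then $\dot Y/Y=\operatorname{tr}(p_{\xi\xi}H+p_{x\xi})$. Expanding $\dot x$ in the basis $(y_l)$ gives
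\[
J:=(\eta\cdot\dot x)Y=dV(\dot x,y_1,\dots,y_{n-1}).
\]
Define $\vartheta=[\arg Y+\arg(\eta\cdot\dot x)]_0^T$. Here $\arg Y$ is continuous, and $\arg(\eta\cdot\dot x)\in(0,\pi)$ at both ends. By Proposition \ref{beam}(b), the Gaussians \eqref{gauss} at the two ends satisfy
\begin{equation}\label{ratio}
\frac{g_T(0)}{g_0(0)}=\Big|\frac{J(T)}{J(0)}\Big|^{-1/2}e^{-i\vartheta/2}\exp\Big[-i\int_0^T\sub[P](\gamma(t))\,dt\Big].
\end{equation}

At either end put $\hat e_l=d\iota^*(e_l-dx_n(e_l)\dot\gamma/\dot x_n)$ for $l\ge1$. These vectors span the graph of $\hat H$, and $J$ is $\pm\dot x_n$ times the determinant of their projections to $T\p M$. The differential of the reduced scattering relation maps $\hat e_l(0)$ to $\hat e_l(T)$.

\step2 Matching two beams.

At each end, $\dot\gamma_1$ and $\dot\gamma_2$ differ only in the $\xi_n$ component. Choose
\[
H_2(0)=H_1(0)+\frac{\dot\xi_{2,n}(0)-\dot\xi_{1,n}(0)}{\dot x_n(0)}\,dx_n\otimes dx_n .
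\]
Then $\eta_1(0)=\eta_2(0)$, so we may use the same vectors $y_l(0)$ for both beams. The initial Gaussians coincide, and so do the $\hat e_l(0)$. Hence the $\hat e_l$ coincide at the final point too. It follows that $\hat H_1=\hat H_2$ and $J_1=\pm J_2$ at both ends, and that
\begin{equation}\label{maslov}
\mathfrak m=(\vartheta_1-\vartheta_2)/\pi
\end{equation}
is an integer. By continuity it does not depend on $H_1(0)$. By \eqref{ratio}, the final Gaussian of the beam $u_1$ is $\varkappa$ times that of $u_2$, where
\[
\varkappa=i^{-\mathfrak m}\exp\Big[i\int_{\gamma_2}\sub[P_2]\,dt-i\int_{\gamma_1}\sub[P_1]\,dt\Big].
\]

Let $v$ be a beam for $P_2^*$ along $\gamma_2$. Then $\G(u_1-u_2,v)=0$. Evaluate this with \eqref{G1}. One has $b(\rho,\lambda,\lambda)\ne0$ at a simple root, and $b$ vanishes on pairs of distinct roots. The inner product of two Gaussians is nonzero. Therefore $\varkappa=1$.
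\end{proof}

\section{Boundary determination}\label{sec5}

We no longer assume \eqref{prop}. Call a regular covector \emph{good} if no ray of $P_1$ or $P_2$ has two different contacts over it. The good covectors form an open set, since distinct roots stay apart and parameter lengths are locally bounded. This set is dense if neither operator is returning.

\begin{Proposition}\label{bdry}
Let $\rho\in T^*_x\p M$ be good. If one of the polynomials $p_j(\rho,\cdot)$ does not have $m$ distinct real roots, then $p_1$ and $p_2$ are proportional on $T_x^*M$.
\end{Proposition}

\begin{proof}
We abbreviate $p_j(\tau)=p_j(\rho,\tau)$ and $b(\tau,\sigma)=b(\rho,\tau,\sigma)$.

\step1 Testing roots against each other.

Let $\tau$ be a root of $p_1$ with $\im\tau\ge0$. There is a solution of $P_1u=0$ that is a unit packet with profile $g\otimes s^le^{i\tau s}$. If $\im\tau>0$ we take a layer, and $l$ is any integer less than the multiplicity. If $\tau$ is real we take $l=0$ and a beam normalized as in Lemma \ref{trace}; here we use that $\rho$ is good. The norm $\norm u_{H^m_h(M)}$ is $O(1)$, and it is $o(1)$ unless $\tau$ is a simple real root.

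Let $\sigma$ be a root of $p_2$ with $\im\sigma\le0$. There is a unit packet $v$ with profile $\tilde g\otimes e^{i\bar\sigma s}$ and $(g,\tilde g)\ne0$, obtained as follows. If $\im\sigma<0$ we take a layer for $P_2^*$, and then $\G(u,v)=0$. If $\sigma$ is real we take the function $h^{1/2}\delta^{-1}I[\chi a]$ of Lemma \ref{trace} for $P_2^*$, and then
\begin{equation}\label{test}
P_2^*v=-ih^{3/2}\delta^{-1}I[\chi'a]+O(h^\infty).
\end{equation}
In that case the bracket in \eqref{ineq} is $O(h)$, and it is $o(h)$ if $\sigma$ is multiple. Combining \eqref{ineq} and \eqref{G1}, we obtain
\begin{equation}\label{bez}
\p_\tau^lb(\tau,\sigma)=0\quad\text{unless $\tau$ and $\sigma$ are both simple real roots}.
\end{equation}

\step2 The polynomials have the same roots.

By symmetry we may assume that $p_2$ does not have $m$ distinct real roots. We claim that every root of $p_1$ is a root of $p_2$, with at least the same multiplicity if it is non-real. If $p_2$ has a non-real or multiple root $\sigma$, this follows from \eqref{bez} and complex conjugation, because $b(\tau,\sigma)=p_2(\tau)/(\tau-\sigma)$. Otherwise $\deg p_2<m$, so the boundary is characteristic for $P_2$ near $x$. Then $P_2u=0$ on the boundary near $x$ by Lemma \ref{transfer}, and \eqref{packet} gives $\p_\tau^lp_2(\tau)=0$.

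The claim implies that $p_1$ does not have $m$ distinct real roots either, so it also holds with the indices exchanged. Thus the polynomials have the same roots, and the non-real roots have the same multiplicities.

\step3 Real roots have the same multiplicities.

Let the real root $\lambda$ have multiplicity $k_j$ for $p_j$. If $k_1\ge2$ and $k_2=1$, then $b(\lambda,\lambda)=p_2'(\lambda)\ne0$, contrary to \eqref{bez}.

Suppose that $2\le k_1<k_2$, and put $\delta=h^{1/(k_2+1)}$. By Lemma \ref{trace}, the beam $u$ is a packet at $\lambda$ of width $\delta$ with constant profile. Since $k_2\ge3$, Lemmas \ref{airy}(c) and \ref{layer} give a layer $v$ for $P_2^*$ of this width with $D^{k_2-1}V(0)\ne0$. Then $\Omega(1,V)\ne0$, so \eqref{G2} contradicts $\G(u,v)=0$. By symmetry $k_1=k_2$.

\step4 The factor is independent of $\xi'$.

The hypothesis is open in $\rho$, so $p_1(\tilde\rho,\cdot)$ and $p_2(\tilde\rho,\cdot)$ are proportional for all $\tilde\rho$ near $\rho$. If their degree is $m$, the factor is the ratio of the numbers $p_j(x,\nu)$. The proposition then follows because the $p_j$ are polynomials in $\xi$.

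Otherwise the boundary is characteristic near $x$ for both operators. Let $r_j(\xi')$ be the coefficient of $\xi_n^{m-1}$ in $p_j(x,\cdot)$. It is a nonzero linear form, since otherwise $H_{p_j}$ would be tangent to the conormal line, contrary to Lemma \ref{geom}(a). We have $r_1p_2=r_2p_1$ on $T_x^*M$, so it suffices to show that $r_1$ and $r_2$ are proportional. If they are not, then $p_j=r_jp_0$ with $p_0(\nu)=1$. Hence there are $z\in T_x^*M$ arbitrarily close to $\nu$ with $p_1(z)=0\ne p_2(z)$. At such points $\dot x\ne0$ along the $P_1$-ray.

If $z$ is close enough to $\nu$, its ray has no other contact over $\iota^*z$. Indeed, the return times would be bounded and bounded away from $0$. In the limit, the ray through $\nu$ would reach $\lambda\nu$ at a nonzero time, for some $\lambda\ne0$. Fiber dilation by $\lambda$ would then map this ray, a compact arc, onto itself, and would have a fixed point. So $\lambda=1$, and the ray would be periodic.

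Let $u$ be a beam for $P_1$ along the ray with $\gamma(0)=z$. Then $P_2u=I[f]$ with $f(x,0)=p_2(z)+O(h)$, and $P_2u$ vanishes on the boundary near $x$ by Lemma \ref{transfer}. Let $\chi$ have small support and equal $1$ near $t=0$. The trace of $I[(1-\chi)f]$ is microlocally negligible at $\iota^*z$, hence so is the trace of $I[\chi f]$. The latter is compactly microlocalized, and $\iota^*z$ is the only point over $x$ where it could fail to be negligible. So $I[\chi f](x)=O(h^\infty)$. But $\p_t^2\Phi(x,0)=\eta\cdot\dot x\ne0$, and stationary phase in $t$ gives
\[
I[\chi f](x)=h^{-\frac{n-1}4}(Cp_2(z)+o(1)),\qquad C\ne0.
\]
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $E\subset\p M$ be the open set where $p_1(x,\cdot)$ and $p_2(x,\cdot)$ are not proportional. On its complement $p_2=cp_1$, where $c$ is smooth and nonvanishing because neither symbol vanishes on a whole fiber. Let $\mathcal U$ be the open dense set of good covectors whose base points are not in $\overline E\setminus E$. Let $\mathcal O$ be the intersection of the sets given by Lemma \ref{generic} for $P_1$ and $P_2$. By Proposition \ref{bdry}, at a good covector over $E$ both polynomials have $m$ distinct real roots.

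Let $\gamma:[0,T]\to T^*M$ be a $P_1$-ray with $T>0$, with one end $z=(\rho,\tau)$ over $\rho\in\mathcal O$ and the other end over $\rho'$. Let $u$ be a beam along $\gamma$, and let $\mu$ be the measure of Section \ref{sec4}.

\step1 Where mass can be created.

The ray has finitely many contacts, and we may assume that its continuation has no others. The contacts other than the ends are multiple roots, so their base points are not in $\overline E$. For each end of $\gamma$, take its whole normal line if its base point is in $E$, and the end point alone otherwise. Let $S$ be the union of these two sets.

The right side of \eqref{fluxeq} equals $[Wc\varphi(\gamma)]_0^T$. So Proposition \ref{flux} and a partition of unity show that $\int\mathcal L\varphi\,d\mu=0$ whenever $\supp\varphi\cap S=\emptyset$. Hence $\supp\mu$ is invariant under the flow of $H_{p_2}$ in the complement of $S$.

\step2 Some $P_2$-ray starting over $\rho$ carries mass.

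If the base point of $\rho$ is not in $E$, then $\tau$ is a root of odd multiplicity for both operators. By \eqref{fluxeq}, near $z$ the transport equation for $\mu$ has a nonzero multiple of $\delta_z$ as its source. Since $\mu$ vanishes outside $M$, integration in a flow box shows that $\supp\mu$ contains an initial arc of the $P_2$-ray with end $z$.

If the base point is in $E$, let $\sigma$ be a root of $p_2(\rho,\cdot)$ with $b(\rho,\tau,\sigma)\ne0$. This holds for $\sigma=\tau$ if $\tau$ is a root of $p_2(\rho,\cdot)$, and for all $m$ roots otherwise. Let $v$ be as in \eqref{test}. By \eqref{ident} and \eqref{G1}, $h^{-1}(U,P_2^*v)$ has a nonzero limit. So $\supp\mu$ contains interior points of the $P_2$-ray through $(\rho,\sigma)$ arbitrarily close to this end.

\step3 Conclusion.

Follow a ray found in Step 2 away from $\rho$. Its continuation leaves $M$, where $\mu=0$, so by Step 1 it must meet $S$ again. As $\rho$ is good, this happens over $\rho'$. Every root in $S$ has odd multiplicity, so the ray ends there. Thus $(\rho,\rho')\in\Lambda_{P_2}$. Exchanging the operators proves (a).

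Suppose now that $E\ne\emptyset$. The polynomials $p_j(\rho,\cdot)$ are not proportional for a dense set of $\rho\in\mathcal O\cap T^*E$, by the first paragraph of Step 4 in the proof of Proposition \ref{bdry}. For such $\rho$ we can choose a root $\tau$ of $p_1(\rho,\cdot)$ that is not a root of $p_2(\rho,\cdot)$. Then all $m$ rays of $P_2$ starting over $\rho$ end over the same $\rho'\ne\rho$. So $P_2$ is refocusing, and by symmetry so is $P_1$. This proves \eqref{prop}. The rest of (b) follows from Theorem \ref{thm2}.
\end{proof}

\appendix

\section{Additional proofs}\label{app}

\begin{proof}[Proof of Lemma \ref{generic}]
Let $K=T^*\p M\setminus\mathcal U$, a closed set with empty interior. Near a regular covector the roots are continuous and the parameter lengths are bounded. So the condition of being joined to a point over $K$ is closed in $\mathcal U$. It remains to show that it holds only on a meager set.

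Let $\varpi$ be the symplectic form. Its restriction to $\B$ is the pullback by $\iota^*$ of the symplectic form of $T^*\p M$. Hence the graph $Y$ of a real root over a small open subset of $\mathcal U$ is a symplectic hypersurface of $\Sigma$. It is therefore transversal to $H_p$.

At each zero of $p$ in $\B$ there is a multi-index $\alpha$ with $\p_\xi^\alpha p=0\ne d_\xi\p_\xi^\alpha p$. So $\Sigma\cap\B$ is covered by countably many smooth hypersurfaces $Y'$ of $\B$. It follows that the points of $Y$ joined to a point over $K$ are covered by countably many sets $\pi(S)$ of the following kind. The set $S$ is a compact subset of some $Y'\cap\Sigma$, and it lies over $K$. The map $\pi$ is a projection along the flow from an open subset of $\Sigma$ to $Y$, extended smoothly off $\Sigma$.

Suppose that some $\pi(S)$ has interior points. Since $\dim Y'=\dim Y$, the theorems of Sard and Baire show that $S$ contains an open piece of $Y'$ on which $\pi$ is a diffeomorphism. On $\Sigma$ one has $\pi^*\varpi=\varpi$, so this piece is symplectic. Then $\iota^*$ is a local diffeomorphism on it, and $K$ has interior points, a contradiction.
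\end{proof}

\begin{proof}[Proof of Lemma \ref{airy}]
(a) The identity
\[
(\zeta^k+\kappa s)e^{is\zeta+i\Theta}=-i\kappa\,\p_\zeta e^{is\zeta+i\Theta}
\]
gives $L\A=0$. Rotating the two half lines shows that $\A(0)$ is a positive multiple of $e^{\pm i\pi/(2k+2)}$ for odd $k$, and of $\cos(\pi/(2k+2))$ for even $k$. If $k$ is even and $\kappa,s<0$, then $|s+\Theta'|=|s|+\zeta^k/|\kappa|$, and integration by parts gives the rapid decay.

(b) Let $f\in\Sc_+$. The entire function $\A$ does not vanish identically on $s<0$, so we can extend $f$ to a function in $\Sc(\R)$ with $\int f\bar\A\,ds=0$. This means that $\int e^{-i\Theta}\hat f\,d\zeta=0$. Then
\[
\hat F(\zeta)=(i\kappa)^{-1}e^{i\Theta(\zeta)}\int_{-\infty}^\zeta e^{-i\Theta}\hat f
\]
is a Schwartz function, and $LF=f$.

(c) Let $\theta_1<\theta_2<\dots$ be the angles in $(0,\pi)$ with $i\Theta(e^{i\theta_l})<0$. They are spaced by $2\pi/(k+1)$. There are at least two if $k\ge3$, and there are $k/2+1$ if $k$ is even and $\kappa>0$. For coefficients with $\sum\beta_l=0$ put
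\[
V(s)=\sum_l\beta_l\int_{e^{i\theta_l}[0,\infty)}e^{is\zeta+i\Theta(\zeta)}\,d\zeta .
\]
Then $LV=0$. The common vertex of the contours can be moved from $0$ to $i$, which shows that $V\in\Sc_+$. Moreover,
\[
D^jV(0)=C_j\sum_l\beta_le^{i(j+1)\theta_l},\qquad C_j>0.
\]
Since $e^{ik\theta_1}\ne e^{ik\theta_2}$, the choice $\beta=(1,-1,0,\dots)$ gives the first claim. By Vandermonde's determinant the map $\beta\mapsto V$ is injective, which gives the second.
\end{proof}

\begin{thebibliography}{ISSW26}

\bibitem[CHS26]{CHS} G.~Covi, M.V.~de Hoop, M.~Salo, \emph{Propagation of singularities and inverse problems for the viscoacoustic wave equation}, arXiv:2603.24497.

\bibitem[DH72]{DH} J.J.~Duistermaat, L.~H\"ormander, \emph{Fourier integral operators. II}, Acta Math. \textbf{128} (1972), 183--269.

\bibitem[ES26]{ES} N.~Eptaminitakis, P.~Stefanov, \emph{Scattering rigidity for Hamiltonian systems with an application to Finsler geometry}, arXiv:2603.06877.

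\bibitem[GW23]{GalW} J.~Galkowski, J.~Wunsch, \emph{Propagation for Schr\"odinger operators with potentials singular along a hypersurface}, arXiv:2302.08154.

\bibitem[GW18]{GanW} O.~Gannot, J.~Wunsch, \emph{Semiclassical diffraction by conormal potential singularities}, arXiv:1806.01813.

\bibitem[ISSW26]{ISSW} J.~Ilmavirta, M.~Salo, H.~Schl\"uter, D.~Windisch, \emph{Boundary determination from the anisotropic elastic Dirichlet-to-Neumann map}, arXiv:2611.04856.

\bibitem[KV98]{KV} M.~Karasev, Y.~Vorobjev, \emph{Integral representations over isotropic submanifolds and equations of zero curvature}, Adv. Math. \textbf{135} (1998), 220--286.

\bibitem[Mi00]{Mi} L.~Miller, \emph{Refraction of high-frequency waves density by sharp interfaces and semiclassical measures at the boundary}, J. Math. Pures Appl. \textbf{79} (2000), 227--269.

\bibitem[OSSU24]{OSSU} L.~Oksanen, M.~Salo, P.~Stefanov, G.~Uhlmann, \emph{Inverse problems for real principal type operators}, Amer. J. Math. \textbf{146} (2024), 161--240. Numbering refers to arXiv:2001.07599.

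\bibitem[PU93]{PU} T.~Paul, A.~Uribe, \emph{A construction of quasi-modes using coherent states}, Ann. Inst. H. Poincar\'e A \textbf{59} (1993), 357--381.

\bibitem[SY18]{SY} P.~Stefanov, Y.~Yang, \emph{The inverse problem for the Dirichlet-to-Neumann map on Lorentzian manifolds}, Anal. PDE \textbf{11} (2018), 1381--1414.

\bibitem[YZ25]{YZ} Y.~Yi, Y.~Zhang, \emph{The Dirichlet-to-Neumann map for Lorentzian Calder\'on problems with data on disjoint sets}, arXiv:2505.13676.

\bibitem[Zw12]{Zw} M.~Zworski, \emph{Semiclassical analysis}, Amer. Math. Soc., 2012.

\end{thebibliography}

\end{document}
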